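\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Residues and Monodromy on Smooth Rigid Analytic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\para}{\medskip\noindent\refstepcounter{thm}{\bf\thethm}\ }
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
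\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\orb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\maketitle

\begin{abstract}
We describe the Hyodo-Kato monodromy operator by rigid analysis on the generic fibre, in every dimension and every cohomological degree. For an arbitrary smooth rigid space $X$ we use invertible functions and their absolute values to build a \v{C}ech complex quasi-isomorphic to the de Rham complex of $X$. It carries an endomorphism $N$ given by explicit residue maps. If $X$ is proper and defined over a discretely valued field with perfect residue field, then $N$ induces the Hyodo-Kato operator. The formula involves no log structure, no choice of a formal model and no alteration. In the strictly semistable case it answers a question of Grosse-Kl\"onne. In general it shows that monodromy shifts the Leray filtration of the Berkovich space of $X$.
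\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $K$ be a complete discretely valued field of characteristic $0$, with ring of integers $A$, uniformizer $\pi$ and perfect residue field $k$ of characteristic $p$. Let $\fX$ be a proper strictly semistable formal $A$-scheme with special fibre $Y$ and with generic fibre $X_K$ of dimension $d$. The monodromy operator $N$ of Hyodo and Kato \cite{HK} is defined on the log crystalline cohomology of $Y$ over the log base $T=(\Spf W(k),\,1\mapsto0)$, and it reaches $H^*_{dR}(X_K)$ through the Hyodo-Kato isomorphism. For curves, Coleman and Iovita \cite{CI} found a description which stays on $X_K$: take the residues of a class along the annuli of $X_K$ and read them as a \v{C}ech cocycle.

Grosse-Kl\"onne \cite{GK1} took up the case of arbitrary $d$. The tubes of the components $Y_i$ of $Y$ and of their intersections $Y_\sigma$ yield a spectral sequence
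\begin{gather}
E_1^{jq}=\bigoplus_{|\sigma|=j+1}H^q_{dR}(\tube{Y_\sigma})\Longrightarrow H^{j+q}_{dR}(X_K)\tag*{$(C)$}
\end{gather}
and hence the \v{C}ech filtration $F_C^\bullet$. By his main theorem, $N$ acts on $(C)$ and vanishes on $E_1$, so that $NF_C^j\subset F_C^{j+1}$, and $N^r$ is induced by a residue map. That residue map lives on logarithmic de Rham complexes over $T$. He asked whether it can be written down without $T$ (\cite{GK1}, 7.5). In \cite{GK2} he did so for $N^d$ on $H^d_{dR}(X_K)$, and he recorded the analytic description of $N$ itself as an open problem.

Here we treat all powers of $N$ in all degrees, and we remove the hypothesis of semistable reduction. Let $\KK$ be a completed algebraic closure of $K$, with valuation $v$ normalized by $v(\pi)=1$. Let $U$ be a smooth affinoid over $\KK$. A finite family $S$ of units on $U$ maps $U$ to a torus $\GG^S$ with coordinates $z_g$, $g\in S$. Let $\Delta\subset\RR^S$ be the convex hull of the vectors $(v(g(x)))_{g\in S}$ for $x\in U$. In the part of $\GG^S$ over $\Delta$ we define a {\it tube} $\tube U_S$ around the image of $U$, using only supremum norms (see \ref{tube}). For a rational point $\xi\in\Delta$ let $\tube U_{S,\xi}$ be the part of the tube over the open star of $\xi$.

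Regard $\xi$ as the vector field $\sum\xi_gz_g\partial/\partial z_g$ and write $\iota(\xi)$ for contraction with it. On an intersection of the sets $\tube U_{S,\xi_0},\ldots,\tube U_{S,\xi_l}$, every form $\theta$ has a Laurent expansion $\sum_{\lambda\in\QQ^l}\theta_\lambda$ into eigenforms of $\xi_1-\xi_0,\ldots,\xi_l-\xi_0$. For $r\ge1$ put
\begin{gather*}
c_r(\lambda_0,\ldots,\lambda_l)=\sum_{a\in\QQ}\res_{x=a}\frac{(x-a)^r\,dx}{(x-\lambda_0)\cdots(x-\lambda_l)},\\
\Res^r_{\xi_0\ldots\xi_l}(\theta)=\sum_{\lambda\in\QQ^l}c_r(0,\lambda_1,\ldots,\lambda_l)\;\iota(\xi_l-\xi_0)\cdots\iota(\xi_1-\xi_0)\,\theta_\lambda .
\end{gather*}
This is zero for $l<r$. For $l=r$ it is the usual iterated residue on a family of polyannuli. For a \v{C}ech cochain $\omega$ of \v{C}ech degree $j$ consider the formula
\begin{gather}
(N^r\omega)(\xi_0,\ldots,\xi_{j+l})=(-1)^{jl}\Res^r_{\xi_0\ldots\xi_l}\,\omega(\xi_l,\ldots,\xi_{j+l})\qquad(l\ge r),\tag{$*$}
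\end{gather}
all other components being zero. Passing to the limit over $S$ and sheafifying in $U$, the de Rham complexes of the tubes give a complex $\cT_X^\bullet$ on any smooth rigid space $X$. Their \v{C}ech complexes give a complex $\cC_X^\bullet$. We prove (cf.\ \ref{chain}, \ref{local}, \ref{comparison}):

\medskip\noindent{\bf Theorem A:} {\it Let $X$ be a smooth rigid space over $\KK$.

(i) The maps $\Omega^\bullet_X\leftarrow\cT^\bullet_X\to\cC^\bullet_X$ are quasi-isomorphisms in the analytic topology of $X$.

(ii) For $r=1$, formula $(*)$ defines an endomorphism $N$ of the complex $\cC^\bullet_X$, functorial in $X$. Its $r$-th power is given by $(*)$ for every $r\ge1$.

(iii) If $X$ comes from a smooth proper rigid space $X_K$ over $K$, then $N$ induces the Hyodo-Kato monodromy operator on $H^*_{dR}(X)$.}\medskip

In the semistable case one may use the components of $Y$ as the index set. The vector $\xi_i$ attached to $Y_i$ then consists of the orders of vanishing along $Y_i$. This answers the question of \cite{GK1} (cf.\ \ref{semistable}):

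\medskip\noindent{\bf Theorem B:} {\it Let $\fX$ be proper and strictly semistable. Over $\KK$, the \v{C}ech-de Rham complex of the covering by the $\tube{Y_i}$ is canonically filtered quasi-isomorphic to the \v{C}ech-de Rham complex of their tubes in tori. On the latter, $(*)$ induces $N^r$ and raises the \v{C}ech degree by at least $r$. The resulting map $E_1^{jq}\to E_1^{j+r,q-r}$ on $(C)$ is given by the $r$-fold iterated residues.}\medskip

For $N^n$ on $H^n$ only one term of $(*)$ survives and the tori disappear from the formula (see \ref{top}). For $n=d$ this is the formula of \cite{CI} and \cite{GK2}. The other half of the main theorem of \cite{GK1} also has a version without a model (cf.\ \ref{berk}):

\medskip\noindent{\bf Theorem C:} {\it Let $X$ be smooth, quasi-compact and separated, and let $\beta:X\to X^B$ be the map to its Berkovich space. Then $N=0$ on all the sheaves $R^q\beta_*\Omega_X^\bullet$. Hence $NF^j\subset F^{j+1}$ for the Leray filtration $F^\bullet$ of $\beta$ on $H^*_{dR}(X)$.}\medskip

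Formula $(*)$ arises as follows. Katz and Oda \cite{KO} represent a Gauss-Manin connection by an explicit operator $\nabla$ on a \v{C}ech complex. On tubes in toric varieties this operator has a Jordan decomposition. Its nilpotent part involves only vertical vector fields, so it makes sense on a single fibre, and there it is $(*)$. For part (i) of Theorem A we use the \'etale local semistable reduction theorem of Hartl and Temkin \cite{Ha}, \cite{Te}, and then descend to the analytic topology. Thus alterations enter the proof but not the formula. For non-proper $X$ the operator is still defined, but we do not compare it with other constructions.

It is known that $N$ depends only on the generic fibre. This follows from the descent construction of Colmez and Nizio{\l} \cite{CN}, and Binda, Gallauer and Vezzani \cite{BGV} define $N$ without log geometry by motivic homotopy theory; see also \cite{ABLRS}. These approaches do not express $N$ by residues of forms. The rigid Hyodo-Kato theory of Ertl and Yamada \cite{EY} is explicit on \v{C}ech cocycles, but it uses a semistable model and logarithmic liftings over a disc. The term $l=r=1$ of $(*)$ is the de Rham counterpart of the eigenwave of Mikhalkin and Zharkov \cite{MZ} and of Liu's monodromy map on tropical Dolbeault cohomology \cite{Liu}. Over $\mathbb{C}$, Achinger and Ogus \cite{AO} give a related formula on the graded pieces of the nearby cycles filtration.

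\medskip{\it Notations:} We put $K_0=W(k)[1/p]$. Rigid spaces are regarded as adic spaces, and they are over $\KK$ unless we say otherwise. De Rham cohomology is that of the usual, not overconvergent, de Rham complex, and $R\Gamma_{dR}$ is computed by Godement resolutions. For an affinoid algebra $B$ we write $B^\circ$ for the power bounded elements and $\widetilde B$ for the reduction. Inclusions of open sets are tested on geometric points $\Spa(L,L^+)$, where $L$ is complete and algebraically closed with $v(L^\times)=\RR$. We enlarge $L$ without comment. We put $\mm_L=\{h\in L\mid v(h)>0\}$, and $|h|\le1$ means $h\in L^+$. Two standard facts are used throughout. Coherent sheaves on quasi-Stein spaces are acyclic \cite{Ki}. Taking the product with an open polydisc does not change de Rham cohomology.

\section{Higher residues}

\para For a finite set $S$ let $\GG^S$ be the analytic torus with coordinates $z_g$, $g\in S$. We identify $\xi\in\QQ^S$ with the vector field $\sum\xi_gz_g\partial/\partial z_g$, and write $\iota(\xi)$ for the contraction and $\cL(\xi)$ for the Lie derivative. Choose $e\ge1$ with $e\xi\in\ZZ^S$ and let $u\mapsto u^{e\xi}$ be the corresponding cocharacter. An open subset $V\subset\GG^S$ is {\it annular along} $\xi$ if for every quasi-compact open $V'\subset V$ there is an $\epsilon>0$ such that $u^{e\xi}z\in V$ whenever $z\in V'$ and $-\epsilon<v(u)<\epsilon$.

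\begin{lem}\label{weights}
Let $V$ be annular along $\xi_1,\ldots,\xi_l\in\frac1e\ZZ^S$. Every $\theta\in\Omega^q(V)$ is uniquely a convergent sum of forms $\theta_\lambda$, $\lambda\in\frac1e\ZZ^l$, with $\cL(\xi_i)\theta_\lambda=\lambda_i\theta_\lambda$. The maps $\theta\mapsto\theta_\lambda$ are continuous. On each affinoid open of $V$, the norm of $\theta_\lambda$ decreases exponentially in the archimedean norm of $\lambda$.
\end{lem}

\pf Using a basis of invariant forms we may assume $q=0$. Let $V'\subset V$ be affinoid. For small $\epsilon>0$ the function $F(u,z)=\theta(u_1^{e\xi_1}\cdots u_l^{e\xi_l}z)$ is analytic on the product of the polyannulus $-\epsilon\le v(u_i)\le\epsilon$ with $V'$. Write $F=\sum u^{e\lambda}\theta_\lambda(z)$. The Cauchy estimates give continuity and decay, and $u=1$ gives $\theta=\sum\theta_\lambda$. The function $e^{-1}u_i\partial F/\partial u_i$ is obtained by applying $\cL(\xi_i)$ to $F$ in the variable $z$, which gives the eigenvalue equation. It is also the function $F$ formed with $\cL(\xi_i)\theta$ in place of $\theta$. Hence an eigenform is its own only component, and uniqueness follows by continuity.\eop

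We call $\theta_\lambda$ the component of {\it weight} $\lambda$. By uniqueness, any continuous operator which commutes with the Lie derivatives commutes with taking components.

\para\label{divided} Let $\mathcal G=\prod_{a\in\QQ}\QQ[[x-a]]$. This ring contains $\QQ[x]$ diagonally. For $\psi=(\psi_a)\in\mathcal G$ and $\lambda_0,\ldots,\lambda_l\in\QQ$ define the divided difference
$$\psi[\lambda_0,\ldots,\lambda_l]=\sum_{a\in\QQ}\res_{x=a}\frac{\psi_a(x)\,dx}{(x-\lambda_0)\cdots(x-\lambda_l)}.$$
Let $\nu\in\mathcal G$ be given by $\nu_a=x-a$, so that $c_r(\lambda_0,\ldots,\lambda_l)=\nu^r[\lambda_0,\ldots,\lambda_l]$. The function $c_r$ is invariant under simultaneous translation of the $\lambda_i$ and homogeneous of degree $r-l$. It vanishes unless some value occurs at least $r+1$ times among the $\lambda_i$. In particular it vanishes for $l<r$, and for $l=r$ it is $1$ if all $\lambda_i$ are equal and $0$ otherwise. The first further values are $c_1(0,0,b)=c_1(0,b,0)=-1/b$ and $c_1(0,b,b)=1/b$, for $b\ne0$.

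In general $c_r$ is a $\ZZ$-linear combination of products of $l-r$ reciprocals of nonzero differences $\lambda_i-\lambda_{i'}$. For a nonzero integer $b$ we have $|1/b|_p\le|b|_\infty$. Hence on $\frac1e\ZZ^{l+1}$ the $p$-adic absolute value of $c_r$ grows at most polynomially in the archimedean norm. By \ref{weights}, the series $\Res^r_{\xi_0\ldots\xi_l}(\theta)$ therefore converges on every open set which is annular along the $\xi_i-\xi_0$.

The next lemma combines the operator of Katz and Oda \cite{KO} with Opitz's formula \cite{Op} for a function of a bidiagonal matrix.

\begin{lem}\label{formal}
Let $(E,d)$ be a complex of $\QQ$-vector spaces. Let $\iota_0,\ldots,\iota_n$ be anticommuting operators of degree $-1$ and square zero on $E$, and let $\lambda_0,\ldots,\lambda_n\in\QQ$ satisfy
$$d(\iota_i-\iota_0)+(\iota_i-\iota_0)d=\lambda_i-\lambda_0.$$
Let $\check E$ be the complex of $E$-valued cochains $\omega(i_0,\ldots,i_j)$, $0\le i_0<\cdots<i_j\le n$, with differential $D=\delta+(-1)^jd$. For $\psi\in\mathcal G$, for $\omega$ of \v{C}ech degree $j$ and for $l\ge0$ put
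\begin{multline*}
(\psi(\nabla)\omega)(i_0,\ldots,i_{j+l})\\
=(-1)^{jl}\,\psi[\lambda_{i_0},\ldots,\lambda_{i_l}]\,(\iota_{i_l}-\iota_{i_0})\cdots(\iota_{i_1}-\iota_{i_0})\,\omega(i_l,\ldots,i_{j+l}).
\end{multline*}
Then $\psi\mapsto\psi(\nabla)$ is a ring homomorphism from $\mathcal G$ to the endomorphisms of the complex $\check E$.
\end{lem}

\pf For $\psi=x$ we get the operator $\nabla=M+J$, where $M$ multiplies $\omega(i_0,\ldots,i_j)$ by $\lambda_{i_0}$ and
$$(J\omega)(i_0,\ldots,i_{j+1})=(-1)^j(\iota_{i_1}-\iota_{i_0})\,\omega(i_1,\ldots,i_{j+1}).$$
Define $(h\omega)(i_0,\ldots,i_j)=(-1)^j(\iota_{i_0}-\iota_0)\omega(i_0,\ldots,i_j)$. In $Dh+hD$ the terms with $d$ give $M-\lambda_0$. The terms with $\delta$ cancel, except for the face omitting $i_0$, which gives $J$. Thus $\nabla=\lambda_0+Dh+hD$ commutes with $D$.

Expand $(M+J)^m$. The words containing $J$ exactly $l$ times add up to $J^l$ multiplied by the complete symmetric polynomial of degree $m-l$ in $\lambda_{i_0},\ldots,\lambda_{i_l}$. This polynomial is $x^m[\lambda_{i_0},\ldots,\lambda_{i_l}]$. The operator $J^l$ applies
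$$(-1)^{jl+l(l-1)/2}(\iota_{i_1}-\iota_{i_0})(\iota_{i_2}-\iota_{i_1})\cdots(\iota_{i_l}-\iota_{i_{l-1}})$$
to $\omega(i_l,\ldots,i_{j+l})$, and this equals $(-1)^{jl}(\iota_{i_l}-\iota_{i_0})\cdots(\iota_{i_1}-\iota_{i_0})$. So for $\psi\in\QQ[x]$ the operator $\psi(\nabla)$ is the polynomial $\psi$ evaluated at $\nabla$. For general $\psi$ it depends only on the classes of $\psi_{\lambda_i}$ modulo $(x-\lambda_i)^{n+1}$, and these can be interpolated by a polynomial.\eop

\para An {\it annular covering} consists of a subset $I\subset\QQ^S$ and open subsets $V_\xi\subset\GG^S$ for $\xi\in I$, such that each $V_{\xi_0\ldots\xi_j}=V_{\xi_0}\cap\cdots\cap V_{\xi_j}$ is annular along all $\xi_i-\xi_{i'}$. Its \v{C}ech-de Rham complex has the terms $\prod_{I^{j+1}}\Omega^q(V_{\xi_0\ldots\xi_j})$ and the differential $D=\delta+(-1)^jd$. Let $N_r$ be the operator given by the right hand side of $(*)$, where $\omega(\xi_l,\ldots,\xi_{j+l})$ is first restricted to $V_{\xi_0\ldots\xi_{j+l}}$. On $q$-forms only the terms with $r\le l\le q$ occur.

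\begin{pro}\label{chain}
The operator $N=N_1$ commutes with $D$, and $N_r=N^r$. It commutes with pullback along any homomorphism of tori $\GG^{S'}\to\GG^S$ which maps $I'$ to $I$ and each $V'_{\xi'}$ into $V_\xi$, where $\xi$ is the image of $\xi'$.
\end{pro}

\pf Fix $\xi_0,\ldots,\xi_n\in I$ and $\lambda\in\QQ^n$. Let $E$ be the part of $\Omega^\bullet(V_{\xi_0\ldots\xi_n})$ of weight $\lambda$ for $\xi_1-\xi_0,\ldots,\xi_n-\xi_0$. Lemma \ref{formal} applies with $\iota_i=\iota(\xi_i)$ and $\lambda_0=0$. Evaluate a cochain on the subtuples of $(\xi_0,\ldots,\xi_n)$, restrict to $V_{\xi_0\ldots\xi_n}$ and take the component of weight $\lambda$. This is a morphism of complexes to $\check E$. It carries $N_r$ to $\nu^r(\nabla)$, because $c_r$ is translation invariant. These morphisms are jointly injective, so the first two claims follow from \ref{formal}. The last claim holds because pullback commutes with contractions and Lie derivatives.\eop

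\section{The tube complex $\cT^\bullet$ and the \v{C}ech complex $\cC^\bullet$}

\para\label{polytope} Let $\trop:\GG^S\to\RR^S$ be the map $z\mapsto(v(z_g))_g$. A monomial $\mu=cz^m$, with $c\in\KK^\times$ and $m\in\ZZ^S$, defines the affine function $\ell_\mu=v(c)+\langle m,\cdot\rangle$. For a rational polytope $\Delta\subset\RR^S$ let $\GG_\Delta\subset\GG^S$ be defined by $|\mu|\le1$ for all monomials with $\ell_\mu\ge0$ on $\Delta$. It is an affinoid. In its algebra $B_\Delta$ the supremum norm of a Laurent series is the maximum of the supremum norms of its terms (\cite{Gu}, \S4). Hence there is a finite set of monomials in $B_\Delta^\circ$ which cuts out $\GG_\Delta$ and generates $\widetilde B_\Delta$.

A geometric point $z$ of $\GG_\Delta$ has a {\it reduction} $\tilde z:\widetilde B_\Delta\to L^+/\mm_L$. Let $\BB^S\subset\GG^S$ be the subgroup with points $(1+\mm_L)^S$. It is an open polydisc, and it acts on $\GG_\Delta$ without changing reductions.

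\para\label{tube} A {\it family of units} on a rigid space $U$ is a finite set $S$ with a map to $\OO(U)^\times$. It defines a morphism $f=f_S:U\to\GG^S$. Let $U$ be a nonempty smooth affinoid, and let $\Delta$ be the convex hull of $\trop f(U)$. The Shilov boundary of $U$ is finite, its points have value group $\QQ$, and each $f^*z^m$ attains its supremum there. So $\Delta$ is a rational polytope and $f$ maps $U$ to $\GG_\Delta$. Define
$$\tube U_S=\{z\in\GG_\Delta\mid v(h(z))>0\mbox{ for all }h\in B_\Delta^\circ\mbox{ with }|f^*h|_{\sup}<1\}.$$
Equivalently, $\tilde z$ kills the kernel of $\widetilde B_\Delta\to\widetilde{\OO(U)}$. For $\xi\in\Delta_\QQ=\Delta\cap\QQ^S$ define
$$\tube U_{S,\xi}=\{z\in\tube U_S\mid v(\mu(z))>0\mbox{ for all monomials }\mu\in B^\circ_\Delta\mbox{ with }\ell_\mu(\xi)>0\}.$$
The condition says that $\xi$ lies in the smallest face of $\Delta$ containing $\trop(z)$. These sets therefore cover $\tube U_S$. The tube, and each finite intersection of these sets, is the locus where $\tilde z$ kills some ideal of $\widetilde B_\Delta$. Such a locus is given by finitely many conditions $v(h)>0$, so it is quasi-Stein.

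\begin{lem}\label{annular}
The sets $\tube U_{S,\xi}$, $\xi\in\Delta_\QQ$, form an annular covering.
\end{lem}

\pf Let $V$ be the intersection for $\xi_0,\ldots,\xi_j$, let $V'\subset V$ be quasi-compact, and put $\xi=\xi_i-\xi_{i'}$. Let $\mu$ belong to the finite set of monomials from \ref{polytope}. If $\ell_\mu(\xi_i)=\ell_\mu(\xi_{i'})$, then $\mu$ is invariant under $u^{e\xi}$. Otherwise one of these two numbers is positive. Then $v(\mu)$ is positive on $V$ and bounded away from $0$ on $V'$, so it stays positive after translation by $u^{e\xi}$ with $v(u)$ close to $0$. For such $u$ and $z\in V'$, the point $u^{e\xi}z$ thus lies in $\GG_\Delta$ and has the same reduction as $z$. Hence it lies in $V$.\eop

\para\label{complexes} Let $U'\to U$ be a morphism of smooth affinoids and $S\to S'$ a compatible map of families of units. The homomorphism $\GG^{S'}\to\GG^S$ maps $\Delta'$ to $\Delta$, $\tube{U'}_{S'}$ to $\tube U_S$, and $\tube{U'}_{S',\xi'}$ to $\tube U_{S,\xi}$ for the image $\xi$ of $\xi'$. The families of units on $U$ form a filtered category. Put
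$$\cT^\bullet(U)=\varinjlim_S\Omega^\bullet(\tube U_S),\qquad\cC^\bullet(U)=\varinjlim_S\check C^\bullet\big((\tube U_{S,\xi})_{\xi\in\Delta_\QQ},\Omega^\bullet\big).$$
We have morphisms of complexes, functorial in $U$,
$$\Omega^\bullet(U)\stackrel{f^*}{\longleftarrow}\cT^\bullet(U)\longrightarrow\cC^\bullet(U).$$
The second is a quasi-isomorphism because all the open sets involved are quasi-Stein. By \ref{chain} and \ref{annular}, $N$ is a functorial endomorphism of $\cC^\bullet(U)$. Rescaling $v$ multiplies $N$ by the same factor, because $c_1$ is homogeneous of degree $1-l$.

On a smooth rigid space $X$ we denote the associated complexes of sheaves by $\cT^\bullet_X$ and $\cC^\bullet_X$. Part (ii) of Theorem A is proved. For part (i) it remains to study $f^*$.

\section{Small affinoids and orbits}

\para\label{small} We call an affinoid $U$, or the formal scheme $\Spf R$ with $R=\OO(U)^\circ$, {\it small} if there is an \'etale morphism
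$$\Spf R\longrightarrow\Spf\KK^\circ\langle t_0,\ldots,t_d\rangle/(t_0\cdots t_a-\varpi),\qquad 0<v(\varpi)<\infty,$$
with the following properties.

(a) The functions $t_0,\ldots,t_a$ have a common zero on $\Spec\widetilde R$ which lies on every irreducible component.

(b) The functions $t_{a+1},\ldots,t_d$ are units in $R$, and $\widetilde R$ is generated by units.

A strictly semistable formal scheme has a basis of small open subsets. For (b), replace each coordinate or generator $h$ which vanishes at the given point by $1+h$, and invert. By \cite{Gu}, Proposition 2.11, the components of $\Spec\widetilde R$ are the zero sets of $t_0,\ldots,t_a$, and every unit on $U$ has the form
\begin{gather}\label{units}
g=c\,\varepsilon\,t_0^{m_0}\cdots t_a^{m_a},\qquad c\in\KK^\times,\ \varepsilon\in R^\times,\ m\in\ZZ^{a+1}.
\end{gather}
By the theorem of Hartl and Temkin \cite{Ha}, \cite{Te}, every smooth affinoid admits a surjective \'etale morphism from a space with a strictly semistable formal model. Hence it is covered, in the \'etale topology, by finitely many small affinoids.

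A family $S$ of units on a small affinoid is {\it ample} if it contains $t_0,\ldots,t_d$ and units of $R$ which generate $\widetilde R$. Ample families are cofinal. For such $S$ the map $\widetilde B_\Delta\to\widetilde R$ is surjective. For a closed subscheme $Z\subset\Spec\widetilde R$ let $\tube Z\subset U$ be its usual tube, and let $\tube Z_S\subset\tube U_S$ be the locus where the reduction factors through $Z$.

\begin{pro}\label{smalltube}
Let $U$ be small and $S$ ample. The map $\tube Z\times\BB^S\to\tube Z_S$, $(y,b)\mapsto f(y)b$, has a section, and $f^*:H^*_{dR}(\tube Z_S)\to H^*_{dR}(\tube Z)$ is bijective.
\end{pro}

\pf Put $t_i'=z_{t_i}$ for $i\ge1$ and $t_0'=\varpi/(t'_1\cdots t'_a)$. These monomials pull back to the $t_i$, so they lie in $B_\Delta^\circ$. Let $E$ be the algebra of an affinoid open of $\tube U_S$. The map $\widetilde B_\Delta\to\widetilde E$ factors through $\widetilde R$. By \'etaleness, $\widetilde R\to\widetilde E$ lifts uniquely to a continuous $\KK^\circ$-homomorphism $R\to E^\circ$ with $t_i\mapsto t'_i$. These lifts glue to a morphism $\rho:\tube U_S\to U$. Uniqueness gives $\rho f={\rm id}$, and by construction $\rho^{-1}(\tube Z)=\tube Z_S$.

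Write $g\in S$ as in (\ref{units}). The monomial $z_g/(c\,t'^m)$ pulls back to $\varepsilon$. So it lies in $B_\Delta^\circ$ and has the same reduction as $\rho^*\varepsilon$ on $\tube U_S$. Thus $v(z_g/\rho^*g-1)>0$, and $z\mapsto(\rho(z),z/f\rho(z))$ is a section as claimed. Now $f^*$ is surjective because of $\rho$. It is injective because of the section and the Poincar\'e lemma for $\BB^S$.\eop

\para For a quasi-compact smooth $U$ and a family of units $S$ define the {\it orbit}
$$\orb U_S=f(U)\cdot\BB^S\subset\GG^S.$$
It is open, being the image of the smooth morphism $U\times\BB^S\to\GG^S$. For affinoid $U$ it is contained in $\tube U_S$. By \ref{smalltube} the two agree if $U$ is small and $S$ is ample. Orbits are better suited to descent, while tubes carry the residues, so we need to compare them in general. For a rational polyhedron $\tau$ we write $\GG(\tau)$ for the subtorus whose cocharacters are the integral vectors parallel to $\tau$.

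\begin{lem}\label{cells}
Let $U$ be a smooth affinoid and $S$ a family of units. There is a finite arrangement of rational affine hyperplanes in $\RR^S$ all of whose relatively open cells $\tau$ have the following property: if $z\in\orb U_S$, $u\in\GG(\tau)$ and $\trop(z),\trop(uz)\in\tau$, then $uz\in\orb U_S$.
\end{lem}

\pf Cover $U$ by finitely many small affinoids $U'$ \'etale over $U$. Then $\orb U_S$ is the union of the $\orb{U'}_S$. On $U'$ write each $g\in S$ as in (\ref{units}), and put $t=(t_0,\ldots,t_a)$. The exponents define a homomorphism $\phi:\GG_m^{a+1}\to\GG^S$. Together with the constants they define an affine map $\bar\phi:\RR^{a+1}\to\RR^S$ with $\trop f(y)=\bar\phi(v(t(y)))$. For $\emptyset\ne J\subset\{0,\ldots,a\}$ let $\Sigma_J$ be the open simplex of vectors with sum $v(\varpi)$ whose entries are positive on $J$ and zero elsewhere. Choose the arrangement so that $\bar\phi(\Sigma_J)$ is a union of cells, for all $U'$ and all $J$.

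Let $z$ and $u$ be as in the statement. Write $z=f(y)b$ with $y$ in some $U'$ and $b\in\BB^S$, and let $v(t(y))\in\Sigma_J$. Then $\tau\subset\bar\phi(\Sigma_J)$, hence $\GG(\tau)\subset\phi(\GG(\Sigma_J))$. There is a $u'\in\GG(\Sigma_J)$ with $\phi(u')=u$ and $v(u't(y))\in\Sigma_J$. Indeed, first choose $u'$ so that $v(u't(y))$ is a point of $\Sigma_J$ above $\trop(uz)$. Then correct it by an element of valuation zero, using that a surjection of tori is surjective on such elements.

The tuples $t(y)$ and $u't(y)$ are congruent modulo $\mm_L$, and both have product $\varpi$. By \'etaleness there is a point $y'$ of $U'$, congruent to $y$, with $t(y')=u't(y)$. For $\varepsilon\in R^\times$ we have $\varepsilon(y')/\varepsilon(y)\in1+\mm_L$. Hence $f(y')\in uf(y)\BB^S$ and $uz\in\orb U_S$.\eop

\begin{pro}\label{cofinal}
Let $x$ be a point of a smooth rigid space. Among the pairs $(U,S)$ of an affinoid neighbourhood of $x$ and a family of units on it, those with $\orb U_S=\tube U_S$ are cofinal.
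\end{pro}

\pf Start with any pair $(U,S)$. Embed $U$ as a closed subspace of a closed unit polydisc with coordinates $h_i$. One of $h_i$ and $1+h_i$ has absolute value $1$ at $x$. After substituting and shrinking $U$ we may therefore assume that the $h_i$ embed $U$ as a closed subspace of the affinoid torus $|h_i|=1$. Add them to $S$.

Choose an arrangement as in \ref{cells}. That lemma shows that $\trop f(U)$ is a union of cells. Being compact, it is a finite union of closed bounded cells $\Delta$. The rational subdomains $f^{-1}(\GG_\Delta)$ contain all classical points, so they cover $U$. Let $U'=f^{-1}(\GG_\Delta)$ contain $x$. Its polytope is $\Delta$, and $U'\to\GG_\Delta$ is a closed immersion. We show $\tube{U'}_S\subset\orb{U'}_S$.

Let $z\in\tube{U'}_S$. The map $\widetilde B_\Delta\to\widetilde{\OO(U')}$ is finite (\cite{BGR}, 6.3.5), and $\tilde z$ kills its kernel. So $\tilde z$ extends to a homomorphism $\widetilde{\OO(U')}\to\widetilde L$, which lands in $L^+/\mm_L$ by integrality. As $\KK$ is algebraically closed, reduction commutes with extension of scalars to $L$. By surjectivity of the reduction map (\cite{BGR}, 7.1.5), this homomorphism comes from a geometric point $y$ of $U'$. Thus $f(y)$ and $z$ have the same reduction. In particular they lie over the same open face $\tau$ of $\Delta$, and $\tau$ is a cell.

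Choose a monomial $\mu\in B_\Delta^\circ$ such that the zero set of $\ell_\mu$ on $\Delta$ is the closure of $\tau$. Let $m\in\ZZ^S$ be constant on $\tau$, and choose $c$ with $v(c)+\langle m,\tau\rangle=0$. For large $n$ we have $cz^m\mu^n\in B_\Delta^\circ$. Each of $\mu$ and $cz^m\mu^n$ has the same nonzero reduction at $z$ as at $f(y)$. Hence $(z/f(y))^m\in1+\mm_L$. The lattice of these $m$ is a direct summand of $\ZZ^S$, so $z\in f(y)\GG(\tau)\BB^S$. By \ref{cells} we get $z\in\orb U_S$. Since $\GG_\Delta$ is stable under $\BB^S$, we have $\orb U_S\cap\GG_\Delta=\orb{U'}_S$.\eop

\section{Descent to the analytic topology}

\para\label{cone} For a quasi-compact smooth $V$ let
$$\cK(V)={\rm Cone}\big(\varinjlim_SR\Gamma_{dR}(\orb V_S)\stackrel{f^*}{\longrightarrow}R\Gamma_{dR}(V)\big).$$
This complex is functorial in $V$. By \ref{smalltube} it is acyclic if $V$ is small.

Call two units $g,g'$ {\it close} if $v(g/g'-1)>0$ everywhere. Let $S\to S'$ be a map of families such that each member of $S'$ is close to a member of $S$. Then $\orb V_{S'}\to\orb V_S$ induces an isomorphism in de Rham cohomology. Indeed, if $S\to S'$ is injective, then $\orb V_{S'}\cong\orb V_S\times\BB^{S'-S}$. In general, apply this to a subfamily of $S$ containing one member from each closeness class, which injects into both $S$ and $S'$.

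Let $U$ be a smooth affinoid and $\eta\in U$ a point of rank one. A {\it wide neighbourhood} of $\eta$ is a rational subdomain $U_0\subset U$ which is a neighbourhood of $\eta$ in the Berkovich space of $U$. For a quasi-compact open $V\subset U$ put
$$\cK_\eta(V)=\varinjlim_{U_0}\cK(V\cap U_0).$$
If $\eta\notin V$, then $V\cap U_0$ is eventually empty and $\cK_\eta(V)=0$.

\begin{lem}\label{mv}
For quasi-compact open $V_1,V_2\subset U$ there is a long exact Mayer-Vietoris sequence for $H^*\cK_\eta$ of $V_1\cup V_2$, $V_1$, $V_2$ and $V_1\cap V_2$.
\end{lem}

\pf First, in the definition of $\cK_\eta(V)$ it suffices to use units defined on all of $U_0$. To see this let $\eta\in V$ and let $g$ be a unit on $V\cap U_0$. Quotients of elements of $\OO(U)$ are dense in the completed residue field at $\eta$. Hence, after shrinking $U_0$, there is a unit on $U_0$ which is close to $g$ on $V\cap U_0$. Now apply \ref{cone}.

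Second, write $V_1$ and $V_2$ as finite unions of rational domains $\{|h_i|\le|h_0|\}$. Those which do not contain $\eta$ miss $U_0$ once $U_0$ is small enough. For the others we can arrange that each $h_i/h_0$ is either a unit on $U_0$ or bounded by $1$ on $U_0$. So $V_1\cap U_0$ and $V_2\cap U_0$ are finite unions of finite intersections of sets $\{|g|\le1\}$ with $g\in\OO(U_0)^\times$.

Let $S$ be a family of units on $U_0$ containing these $g$. The condition $|z_g|\le1$ is invariant under $\BB^S$. Hence the orbits of $V_1\cap U_0$, of $V_2\cap U_0$, of their union and of their intersection are cut out in $\orb{U_0}_S$ by the same conditions, with $z_g$ in place of $g$. They form a Mayer-Vietoris square of open sets, and we pass to the limit.\eop

The next lemma is an explicit instance of quantifier elimination relative to leading terms in henselian fields, cf.\ \cite{Ba}.

\begin{lem}\label{norm}
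Let $U'\to U$ be a finite \'etale Galois covering with group $G$, and let $S'\subset\OO(U')^\times$ be finite and $G$-stable. After replacing $U$ by a wide neighbourhood of $\eta$, there is a family $S$ of units on $U$ with the following property. Let $y_1',y_2'$ be geometric points of $U'$ with images $y_1,y_2$ in $U$, and suppose $f_S(y_2)\in f_S(y_1)\BB^S$. Then $f_{S'}(\gamma y_2')\in f_{S'}(y_1')\BB^{S'}$ for some $\gamma\in G$.
\end{lem}

\pf We may assume $S'\ne\emptyset$. Consider the norm form
$$F=\prod_{\gamma\in G}\Big(1+\sum_{g\in S'}(\gamma^*g)X_g\Big)=\sum_ma_mX^m,\qquad a_m\in\OO(U).$$
Let $M\ge0$ be an upper bound for all $v(g)$ on $U'$. Shrink $U$ so that each $a_m$ is either a unit or satisfies $v(a_m)>|G|M$ everywhere. Let $S$ consist of the $a_m$ which are units.

Put $F_i=F(y_i)$. Let $w$ be the Gauss valuation on $L[X]$ with respect to the variables $X'_g=g(y_1')X_g$. Let $m$ have degree at most $|G|$. Choose one term in each factor of $F_1$ so that the product of these terms is a scalar multiple of $X^m$. This shows $w(F_1)\le|G|M+w(X^m)$. So if $a_m\notin S$, the $m$-th terms of $F_1$ and $F_2$ have valuation greater than $w(F_1)$. If $a_m\in S$, then $v(a_m(y_1)-a_m(y_2))>v(a_m(y_1))$ by hypothesis. Therefore $w(F_1-F_2)>w(F_1)$.

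After division by a common scalar, $F_1$ and $F_2$ thus have the same nonzero reduction in $\widetilde L[X']$. It is divisible by $1+\sum X'_g$. By unique factorization, some factor $1+\sum_g\big(g(\gamma y_2')/g(y_1')\big)X'_g$ of $F_2$ reduces, after normalization, to a multiple of $1+\sum X'_g$. This is the claim.\eop

\begin{lem}\label{galois}
Let $U'\to U$ be as in \ref{norm}, and suppose that $\eta'$ is the only point above $\eta$. Then $H^q\cK_\eta(U)=(H^q\cK_{\eta'}(U'))^G$.
\end{lem}

\pf De Rham cohomology satisfies Galois descent. The preimages of the wide neighbourhoods of $\eta$ are cofinal among those of $\eta'$. The property in \ref{norm} persists when $S$ is enlarged. So it suffices to show $H^*_{dR}(Q)=H^*_{dR}(Q')^G$ for
$$Q=\orb U_S,\qquad Q'=\orb{U'}_{S\sqcup S'}\subset Q\times\GG^{S'},$$
with $S$ and $S'$ as in \ref{norm}. The projection $Q'\to Q$ is surjective. The groups $G$ and $\BB^{S'}$ act on $Q'$ over $Q$, and by \ref{norm} each geometric fibre is a single orbit of $\BB^{S'}\rtimes G$.

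The projection has sections \'etale locally. Indeed, let $w'\in Q'$ lie above $w\in Q$. A neighbourhood of $w'$ in $Q'$ is defined by finitely many conditions $|P_1|\le|P_2|\ne0$, where $P_1,P_2$ are Laurent polynomials with coefficients defined near $w$. These conditions have a solution in a valued extension of the residue field of $w$. By model completeness of algebraically closed valued fields \cite{Ro}, they have one in a finite extension. Such a solution spreads out to a section over an \'etale neighbourhood of $w$.

By \'etale descent it is now enough to prove $R\Gamma_{dR}(V)\cong R\Gamma_{dR}(Q'\times_QV)^G$ for each \'etale $V\to Q$ over which there is a section $\sigma$. The open sets $\BB^{S'}\cdot\gamma\sigma(V)$, $\gamma\in G$, cover $Q'\times_QV$. The intersection of those for $\gamma_0,\ldots,\gamma_j$ is isomorphic to $V_{\gamma_0\ldots\gamma_j}\times\BB^{S'}$. Here $V_{\gamma_0\ldots\gamma_j}\subset V$ is the open set on which all $\gamma_i\sigma$ lie in the same $\BB^{S'}$-orbit. By the Poincar\'e lemma we have, $G$-equivariantly,
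$$R\Gamma_{dR}(Q'\times_QV)\cong R{\rm Hom}(\mathcal F_\bullet,\Omega_V^\bullet),\qquad\mathcal F_j=\bigoplus_{G^{j+1}}\QQ_{V_{\gamma_0\ldots\gamma_j}},$$
where the constant sheaves are extended by zero and $G$ permutes the indices. At a point of $V$, let $H\subset G$ be the stabilizer of the $\BB^{S'}$-orbit of $\sigma$. The stalk of $\mathcal F_j$ is free on the tuples contained in a single coset $\gamma H$. So the stalk of $\mathcal F_\bullet$ resolves $\QQ[G/H]$. Hence the coinvariants $(\mathcal F_\bullet)_G$ resolve $\QQ_V$, and the claim follows.\eop

\begin{thm}\label{local}
For every smooth rigid space $X$ the map $f^*:\cT^\bullet_X\to\Omega^\bullet_X$ is a quasi-isomorphism.
\end{thm}

\pf We show by induction on $q$ that $H^q\cK_\eta(V)=0$ for all $U$, $\eta$ and $V$ as in \ref{cone}. This is clear for $q\le-2$. Suppose it holds for $q-1$. By \ref{mv}, a class in $H^q\cK_\eta(V)$ is then zero as soon as it is zero on each member of a finite covering of $V$ by quasi-compact open sets. In particular we may assume $V=U$. Let $\alpha\in H^q\cK_\eta(U)$. After shrinking $U$ it comes from $H^q\cK(U)$.

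Cover $U$ by finitely many small affinoids $U_i$ \'etale over $U$. Then $\alpha$ vanishes on each $U_i$. Over a suitable wide neighbourhood $U_0$ of $\eta$, each $U_i$ becomes an open subspace of a finite \'etale covering. To see this, note that $U_i$ is open in the analytification of an affine \'etale $\OO(U)$-scheme (\cite{Hu}, 1.7.1). The local ring $\varinjlim\OO(U_0)$ is henselian (\cite{Be}, 2.1.5). So over some $U_0$ this scheme splits into a finite part and a part with empty fibre at $\eta$. The piece of $U_i\times_UU_0$ in the second part has compact image in the Berkovich space. This image misses $\eta$, so the piece disappears when $U_0$ shrinks.

Choose a finite \'etale Galois covering $U'\to U_0$ which splits all these finite coverings. Shrinking $U_0$ and passing to a component, we may assume that there is only one point $\eta'$ above $\eta$. Now $U'$ is covered by finitely many quasi-compact open sets, each of which maps to some $U_i$ over $U$. So $\alpha$ vanishes on each of them, and therefore in $H^q\cK_{\eta'}(U')$. By \ref{galois}, $\alpha=0$. This completes the induction.

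Let $x\in X$, and let $\eta$ be its generization of rank one. Every wide neighbourhood of $\eta$ in an affinoid neighbourhood of $x$ contains $x$. Hence $\varinjlim_{V\ni x}\cK(V)=\varinjlim_{V\ni x}\cK_\eta(V)$ is acyclic. By \ref{cofinal} we may replace orbits by tubes in this limit. Since tubes are quasi-Stein, this says that $\cT^\bullet_{X,x}\to\Omega^\bullet_{X,x}$ is a quasi-isomorphism.\eop

We may now identify $H^*_{dR}(X)=H^*(X,\cC_X^\bullet)$, so that $N$ acts on $H^*_{dR}(X)$, functorially in $X$.

\section{Comparison with the Hyodo-Kato monodromy}

\para\label{hk} Let $X_K$ be a smooth proper rigid space over $K$, let $X$ be its base extension to $\KK$, and fix a degree $n$. Everything commutes with unramified base change, so we assume that $k$ is algebraically closed. We define small formal $A$-schemes as in \ref{small}, with $A$ in place of $\KK^\circ$ and with $\varpi$ a power of $\pi$. They carry the log structure given by the functions invertible on the generic fibre. Any morphism between their generic fibres extends to them.

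By \cite{Ha}, after a finite extension of $K$ there is an $(n+2)$-truncated simplicial formal scheme $\fU_\bullet$ whose terms are finite disjoint unions of small ones and whose generic fibre is an \'etale hypercovering of $X_K$. If $X_K$ has a strictly semistable model, we take a Zariski hypercovering of that model. Let $Y_\bullet$ be the special fibre. Let $\Lambda\subset K_0[[s]]$ be the $p$-adically completed divided power envelope of $W(k)[s]\to A/p$, $s\mapsto\pi$, with the log structure given by $s$ and with Frobenius $s\mapsto s^p$. Put
$$H_0=H^n_{crys}(Y_\bullet/T)_\QQ,\qquad H_\Lambda=H^n_{crys}((\fU_\bullet/p)/\Lambda)_\QQ.$$
We use Hyodo-Kato theory in the following form.

\begin{description}
\item[(HK)] The space $H_0$ has finite dimension, its Frobenius $\varphi$ is bijective, and its monodromy operator $N_0$ is nilpotent. The specialization $H_\Lambda\to H_0$ at $s=0$ has a $K_0$-linear $\varphi$-equivariant section $\sigma$, which induces $H_0\otimes_{W(k)}\Lambda\cong H_\Lambda$. The composite of $\sigma$ with the specialization at $s=\pi$ induces the Hyodo-Kato isomorphism $\rho_\pi:H_0\otimes_{K_0}K\cong H^n_{dR}(X_K)$.
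\end{description}

For a strictly semistable model this is \cite{HK}, \S5; see also \cite{Ts}, 4.4. In general it follows by descent from the functorial section of \cite{CN}, \S\S2 and 4. The section is unique. Indeed, the difference of two sections has image in $H_0\otimes sK_0[[s]]$, hence in $H_0\otimes s^{p^m}K_0[[s]]$ for every $m$.

The Hyodo-Kato operator on $H^n_{dR}(X)$ is $N_{HK}=v(\pi)\,\rho_\pi N_0\rho_\pi^{-1}$, where $\pi$ is the uniformizer of the extended field. Other normalizations of $\rho_\pi$ differ by a factor $\exp(cN_0)$ and give the same operator. Our sign convention is that $N_0$ is induced by $s\,\partial/\partial s$. Both $N$ and $N_{HK}$ scale with $v$, so we may again assume $v(\pi)=1$.

\para\label{family} Let $\fU=\Spf R$ be small over $A$, with special fibre $Y$ and with generic fibre $U$ over $\KK$. Let $S$ be an ample family in $R[1/p]^\times$. Put
$$P=\Big\{(m,b)\in\ZZ^S\oplus\ZZ\ \Big|\ \pi^b\prod g^{m_g}\in R\Big\}=\{(m,b)\mid\langle m,\cdot\rangle+b\ge0\mbox{ on }\Delta\},$$
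and write its elements as monomials $z^ms^b$. By (\ref{units}), the map $\ZZ^S\oplus\ZZ\to R[1/p]^\times/R^\times$ is surjective, and $P$ is the preimage of the monoid generated by $t_0,\ldots,t_a,\pi$. So $P\to R$ is a chart. Thus $\fU\to\fZ=\Spf W(k)\langle P\rangle$ is an exact closed immersion, and $\fZ$ is log smooth over $\Spf W(k)\langle s\rangle$.

Let $\cW$ be the tube of $Y$ in $\fZ$, a quasi-Stein space over $K_0$. Let $\omega^\bullet=\OO_{\cW}\otimes\bigwedge^\bullet\ZZ^S$ be its relative logarithmic de Rham complex. Multiplication by $p$ on $P$ defines a Frobenius $\varphi$ on it. The derivation $\partial:z^ms^b\mapsto bz^ms^b$ acts on the coefficients, and $\partial\varphi=p\varphi\partial$.

Choose ample sets $S$ on the components of $\fU_\bullet$, compatibly with the face maps. Let $\cD$ be the resulting total complex of the $\Gamma(\cW,\omega^\bullet)$. A power of the ideal of $Y$ in $\fZ$ becomes divisible by $p$ in the divided power envelope of $\fU/p$ in $\fZ$. So functions on $\cW$ restrict to the completed envelope with $p$ inverted. This gives a $\varphi$-equivariant map
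$$H^n(\cD)\longrightarrow H_\Lambda.$$
At $s=\pi$ it specializes to the restriction of forms to the generic fibre of $\fU_\bullet$. At $s=0$ it specializes to the comparison isomorphism $H^n(\cD/s\cD)\cong H_0$ between log convergent and log crystalline cohomology \cite{Sh}. The differential of the absolute logarithmic de Rham complex is $d+\dlog(s)\wedge\partial$. Hence $\partial$ induces $N_0$ on $H_0$.

\para\label{calculus} For $\xi\in\Delta_\QQ$ let $\cW_\xi\subset\cW$ be defined by $v(z^ms^b)>0$ for all $(m,b)\in P$ with $\langle m,\xi\rangle+b>0$. These sets are the tubes of closed strata of $Y$, and the vertices of $\Delta$ give the components of $Y$. So they cover $\cW$, and their finite intersections are quasi-Stein. Replace $\Gamma(\cW,\omega^\bullet)$ by the \v{C}ech complex of this covering. We obtain a total complex $\check\cD$ and quasi-isomorphisms $\cD\to\check\cD$ and $\cD/s\cD\to\check\cD/s\check\cD$.

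The torus with character group $\ZZ^S\oplus\ZZ$ acts on $(\Spec K_0[P])^{an}$. The set $\cW_{\xi_0\ldots\xi_j}$ is annular along each vector $(\xi_i,1)$. Indeed, a generator of $P$ is either invariant under the corresponding cocharacter or has positive valuation on $\cW_{\xi_i}$, and we conclude as in \ref{annular}. The proof of \ref{weights} therefore gives a decomposition into weights for the operators $\cL(\xi_i)+\partial$. All these weights are $\ge0$, since this is true for the monomials in $P$ and $K_0[P]$ is dense in $\OO(\cW_{\xi_0\ldots\xi_j})$.

Define $\chi,\kappa\in\mathcal G$ by $\chi_0=1$, $\kappa_0=0$, and $\chi_a=0$, $\kappa_a=1/x$ for $a\ne0$. Then
$$\chi^2=\chi,\qquad x\kappa=1-\chi,\qquad x\chi=\nu\chi.$$
As in \ref{divided}, the divided differences of $x,\nu,\chi,\kappa$ grow at most polynomially. For these four elements $\psi$ we may thus apply the formula of \ref{formal} to each weight component, with $\iota_i=\iota(\xi_i)$, and sum over the weights. As in \ref{chain}, this gives commuting endomorphisms $\psi(\nabla)$ of $\check\cD$ which satisfy the three identities above. They have two further properties.

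(a) We have $\nabla=\partial+Dh+hD$, where $h$ applies $(-1)^j\iota(\xi_0)$ to $\omega(\xi_0,\ldots,\xi_j)$. This is the computation in \ref{formal}. The operator $h$ commutes with $s$ and with the face maps. So $\nabla$ and $\partial$ agree on the cohomology of $\check\cD$ and of $\check\cD/s\check\cD$.

(b) Setting $s=\pi$ maps $\tube U_{S,\xi}$ to $\cW_\xi$. The resulting morphism from $\check\cD$ to the total complex of $\cC^\bullet(U_\bullet)$ carries $\nu(\nabla)$ to $N$. Indeed, $c_1$ depends only on the differences of the weights, and these are the weights of the $\cL(\xi_i-\xi_0)$.

\begin{pro}\label{nil}
Let $H^n(\check\cD)^{nil}$ be the space of classes killed by a power of $\partial$. It maps bijectively to $H_0$, and $\partial=\nu(\nabla)$ on it.
\end{pro}

\pf Write $\check\cD=\cD'\oplus\cD''$, where $\cD'$ is the image and $\cD''$ the kernel of $\chi(\nabla)$. On $\cD'$ we have $\nabla=\nu(\nabla)$. On $\cD''$ the operator $\nabla$ is bijective, with inverse $\kappa(\nabla)$. Hence $H^n(\check\cD)^{nil}\subset H^n(\cD')$, which gives the second claim.

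Multiplication by $s$ raises all weights by $1$. So our operators preserve $s\check\cD$. Moreover $\chi(\nabla)$ kills $s\check\cD$, because $\chi[\lambda_0,\ldots,\lambda_l]=0$ when all $\lambda_i\ge1$. Therefore
$$\check\cD/s\check\cD=\cD'\oplus(\cD''/s\check\cD).$$
The operator $\nabla$ is bijective on the second summand and nilpotent on $H_0=H^n(\check\cD/s\check\cD)$. Thus $H^n(\cD')\cong H_0$, and $H^n(\cD')=H^n(\check\cD)^{nil}$.\eop

\begin{thm}\label{comparison}
If $X_K$ is smooth and proper over $K$, then $N=N_{HK}$ on $H^*_{dR}(X)$.
\end{thm}

\pf Let $\sigma':H_0\to H^n(\cD)$ be the inverse of the bijection in \ref{nil}. We have $\sigma'N_0=\partial\sigma'$. The image of $\sigma'$ is stable under $\varphi$ because $\partial\varphi=p\varphi\partial$, so $\sigma'$ is $\varphi$-equivariant. By uniqueness, its composite with $H^n(\cD)\to H_\Lambda$ is the section $\sigma$ of (HK). Hence $\rho_\pi={\rm ev}_\pi\circ\sigma'$, where ${\rm ev}_\pi$ is restriction to the generic fibre at $s=\pi$. By functoriality, $N$ on $H^n_{dR}(X)$ can be computed on the total complex of $\cC^\bullet(U_\bullet)$. Using \ref{nil} and \ref{calculus}(b) we find
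$$\rho_\pi N_0={\rm ev}_\pi\,\partial\,\sigma'={\rm ev}_\pi\,\nu(\nabla)\,\sigma'=N\rho_\pi.$$
\eop

If $X_K$ is algebraic, only the classical semistable case of (HK) is needed. Both operators are functorial, and by \cite{dJ} the space $H^*_{dR}(X)$ embeds into the cohomology of an alteration with strictly semistable reduction.

\section{$N$ and the \v{C}ech filtration}

\para Let $\fX$ be the base extension to $\KK^\circ$ of a proper strictly semistable formal $A$-scheme. Let $X$ be its generic fibre and $sp:X\to\fX$ the specialization map. Order the irreducible components $Y_i$ of the special fibre. Let $\fU\subset\fX$ be a small open with generic fibre $U$, and let $S$ be ample.

The Shilov boundary of $U$ consists of the points $\eta_i$ over the generic points of those $Y_i$ which meet $\fU$. So $\Delta$ is the simplex with vertices
$$\xi_i=(v(g(\eta_i)))_{g\in S}=({\rm ord}_{Y_i}(g))_{g\in S}.$$
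A monomial $\mu\in B_\Delta^\circ$ has $\ell_\mu(\xi_i)>0$ if and only if the reduction of $f^*\mu$ vanishes on $Y_i$. The local equation of $Y_i$ is among these monomials. Hence $\tube U_{S,\xi_i}=\tube{Y_i\cap\fU}_S$.

Let $\cB^{jq}$ be the sheaf on $\fX$ associated with
$$\fU\longmapsto\bigoplus_{|\sigma|=j+1}\varinjlim_S\Omega^q(\tube{Y_\sigma\cap\fU}_S).$$
Let $\cB^\bullet$ be the total complex, and let $F_C^\bullet$ be its filtration by the \v{C}ech degree $j$. Formula $(*)$ involves only subtuples of a given tuple. So it makes sense for increasing tuples $\xi_{i_0},\ldots,\xi_{i_{j+l}}$, and it defines an endomorphism $N$ of $\cB^\bullet$ together with its powers.

\begin{thm}\label{semistable}
The map $f^*$ is a filtered quasi-isomorphism from $\cB^\bullet$ to the \v{C}ech complex of the $sp_*\Omega^\bullet_{\tube{Y_\sigma}}$. So the spectral sequence of $(\cB^\bullet,F_C^\bullet)$ is $(C)$. The endomorphism $N$ of $\cB^\bullet$ induces $N_{HK}$, and $N^rF_C^j\cB^\bullet\subset F_C^{j+r}\cB^\bullet$. The induced map $E_1^{jq}\to E_1^{j+r,q-r}$ is
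$$(N^r\alpha)_{i_0\ldots i_{j+r}}=(-1)^{jr}\Res^r_{\xi_{i_0}\ldots\xi_{i_r}}(\alpha_{i_r\ldots i_{j+r}}).$$
\end{thm}

\pf The first claim follows from \ref{smalltube} with $Z=Y_\sigma\cap\fU$. Let $\cC'$ be the complex of sheaves on $\fX$ associated with $\fU\mapsto\cC^\bullet(U)$. It maps to $sp_*\cC_X^\bullet$. It also maps to $\cB^\bullet$, by restricting cochains to increasing tuples of vertices. Both maps commute with $N$ and with the augmentations from $\cT^\bullet$. By \ref{smalltube} and \ref{local}, the groups $H^*(\fX,\cC')$, $H^*(X,\cC^\bullet_X)$ and $H^*(\fX,\cB^\bullet)$ are thus compatibly identified with $H^*_{dR}(X)$. So $N$ induces $N_{HK}$ by \ref{comparison}. The remaining claims are read off from $(*)$.\eop

\para Let $\sigma=\{i_0<\cdots<i_n\}$ and let $y\in Y_\sigma$ be a closed point. Let $t_i$ be local equations of the components through $y$. The tube $\tube y$ is the product of an open polydisc with the polyannulus $\{\prod t_i=\pi,\ v(t_i)>0\}$. Its de Rham cohomology is the exterior algebra on the $\dlog(t_i)$ with $i\ne i_0$. For $\alpha\in H^n_{dR}(X)$ let $\res_\sigma(\alpha)(y)$ be the coefficient of $\dlog(t_{i_1})\wedge\cdots\wedge\dlog(t_{i_n})$ in the restriction of $\alpha$ to $\tube y$.

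\begin{cor}\label{top}
Let $n\ge1$. The numbers $\res_\sigma(\alpha)(y)$ are the values of an element $\res_\sigma(\alpha)\in H^0_{dR}(\tube{Y_\sigma})$. The class $N_{HK}^n\alpha$ is represented by the \v{C}ech cocycle $(\res_\sigma(\alpha))_\sigma\in E_1^{n0}$.
\end{cor}

\pf Represent $\alpha$ by a cocycle of $\cT^\bullet$ on a hypercovering of $\fX$ by small open subsets. Its component of form degree $n$ is a family of closed forms $\theta$. In $(*)$ we have $l\ge n$, and the $l$-th term lowers the form degree by $l$. So $N^n\alpha$ is represented by the functions $\Res^n_{\xi_{i_0}\ldots\xi_{i_n}}(\theta)$.

This operator contracts the component of weight zero, so it commutes with $d$ up to sign. These functions are therefore locally constant. The set $\tube y_S$ is annular along the $\xi_{i_l}-\xi_{i_0}$, by the proof of \ref{annular}. Hence the value on $\tube y_S$ depends only on the class of $\theta$ in $H^n_{dR}(\tube y_S)=H^n_{dR}(\tube y)$. For $i\ne i_0$ we have $\iota(\xi_{i_l}-\xi_{i_0})\dlog(z_{t_i})=\delta_{i,i_l}$, so this value is $\res_\sigma(\alpha)(y)$.\eop

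\para Finally let $X$ be any smooth, quasi-compact and separated rigid space. Let $\beta:X\to X^B$ send a point to its generization of rank one. The analogue of $(C)$ without a model is the Leray spectral sequence
$$E_2^{jq}=H^j(X^B,R^q\beta_*\Omega_X^\bullet)\Longrightarrow H^{j+q}_{dR}(X).$$
Let $F^\bullet$ be the filtration which it defines. By \ref{local}, $N$ acts on this spectral sequence.

\begin{thm}\label{berk}
We have $N=0$ on $R^q\beta_*\Omega^\bullet_X$ for all $q$, and hence $NF^j\subset F^{j+1}$. In particular, $N^r=0$ on $H^n_{dR}(X)$ if $E_2^{j,n-j}\ne0$ for at most $r$ values of $j$.
\end{thm}

\pf Let $\eta\in X^B$, let $V\subset X$ be a quasi-compact open whose image is a neighbourhood of $\eta$, and let $\alpha\in H^q_{dR}(V)$. We show that $N\alpha$ vanishes near $\eta$. On some hypercovering $U_\bullet$ of $V$ by finite families of affinoid open sets there are cocycles $a,a'$ of $\cT^\bullet$ representing $\alpha$ and $N\alpha$, and a cochain $b$ of $\cC^\bullet$ with $Na=a'+Db$. Only finitely many affinoids $U$ are involved. Choose finite sets $S_U\subset\OO(U)^\times$, compatible with the face maps, over which these data and relations are defined.

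For $U\ni\eta$ put $w_U=\trop f_{S_U}(\eta)$. Let $E\subset\RR$ be the $\QQ$-span of $1$ and of the coordinates of all $w_U$. Choose a $\QQ$-linear map $E\to\QQ$ which fixes $1$ and is close to the inclusion $E\subset\RR$. Apply it to the coordinates of $w_U$ to get a rational vector $\xi_U$. This vector is close to $w_U$ and satisfies every rational affine equation that $w_U$ satisfies. So it lies in the same open face of the polytope of $(U,S_U)$, and $f(\eta)\in\tube U_{S_U,\xi_U}$. The $\xi_U$ are compatible with the face maps.

By compactness there is an open neighbourhood of $\eta$ in $X^B$ whose preimage $V_0\subset V$ misses those $U$ which do not contain $\eta$, and satisfies $f(U\cap V_0)\subset\tube U_{S_U,\xi_U}$ for the others. Send a cochain $\omega$ of \v{C}ech degree $0$ to $f^*\omega(\xi_U)\in\Omega^\bullet(U\cap V_0)$, and send cochains of higher \v{C}ech degree to $0$. This is a morphism of complexes, compatible with the face maps. It extends $f^*$, and it kills the image of $N$ by $(*)$. Hence $f^*a'$ is a coboundary over $V_0$.\eop

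\end{document}
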